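# The optimal constant in the curvature estimate for minimal discs spanning a quasicircle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seppi proved that a minimal disc in $\mathbb H^3$ spanning a $K$-quasicircle has principal curvatures at most $C\log K$ when $K\le K_0$, with constants obtained by compactness. We prove that one can take $C=1$ and $K_0=9/5$. We also show that the best possible bound is $\frac34\log K+\frac{11}{160}(\log K)^3+o((\log K)^3)$ as $K\to1$. Hence the estimate holds for some $K_0>1$ if and only if $C>3/4$.

## 1. Introduction

Let $\mathbb D$ be the unit disc and $\mathbb D^*=\widehat{\mathbb C}\setminus\overline{\mathbb D}$. For a quasicircle $\Gamma\subset\widehat{\mathbb C}=\partial_\infty\mathbb H^3$, let $K(\Gamma)$ be the least maximal dilatation of a quasiconformal map $\Psi$ of $\widehat{\mathbb C}$ that is conformal on $\mathbb D^*$ and satisfies $\Psi(\partial\mathbb D)=\Gamma$. This is the convention of [Se]. For a minimal surface $S$ with principal curvatures $\pm\lambda$, $\lambda\ge0$, put $\Lambda(S)=\sup_S\lambda$.

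### Previous results

Seppi [Se, Theorem A] proved that there are universal constants $C>0$ and $K_0>1$ such that a minimal disc $S$ with $\partial_\infty S=\Gamma$ satisfies
$$\Lambda(S)\le C\log K(\Gamma)\qquad\text{if }K(\Gamma)\le K_0. \tag{1}$$
Huang, Lowe and Seppi [HLS, §1.4] observed that the proof uses stability. They extended (1), and the resulting uniqueness, to all properly embedded minimal surfaces. Nguyen, Schlenker and Seppi [NSS, §1.4] deduced that, for some universal $\varepsilon>0$, a quasi-Fuchsian manifold containing a closed surface homotopic to the fibre with principal curvatures in $(-\varepsilon,\varepsilon)$ is almost-Fuchsian. In the opposite direction, Epstein's work [Ep] gives $\Lambda(S)\ge\tanh(\frac14\log K(\Gamma))$; see also [GHW].

The constants $C,K_0,\varepsilon$ come from compactness arguments. Seppi remarks at the end of [Se, §4] that his method does not seem to give explicit estimates for the best $C$. To my knowledge, no admissible value of any of these constants was known.

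### New results

**Theorem A.** *Let $K=K(\Gamma)\le 9/5$. Then $\Gamma$ is the asymptotic boundary of exactly one connected properly immersed minimal surface $S$. This surface is an embedded disc, and*
$$\Lambda(S)\le\frac34\log K+\frac{18}{25}(\log K)^3\le\log K .$$

For $K\le 9/5$, let $\Lambda^*(K)$ be the supremum of $\Lambda(S)$ over the minimal discs with $K(\partial_\infty S)\le K$.

**Theorem B.** *As $K\to1$,*
$$\Lambda^*(K)=\frac34\log K+\frac{11}{160}(\log K)^3+o\big((\log K)^3\big).$$
*In particular, (1) holds for some $K_0>1$ if and only if $C>3/4$.*

A quasi-Fuchsian manifold is *almost-Fuchsian* if it contains a closed minimal surface homotopic to the fibre with $\Lambda<1$.

**Corollary C.** *Let $M$ be a quasi-Fuchsian manifold with closed fibre, and let $\delta$ be the Teichmüller distance between its two conformal boundaries.*

1. *If $\delta\le\frac12\log\frac95=0.2938\ldots$, then $M$ is almost-Fuchsian, and its minimal surface satisfies $\Lambda\le\frac32\delta+\frac{144}{25}\delta^3\le2\delta$.*
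2. *The coefficient $3/2$ is the best possible one that is independent of the genus.*
3. *If $M$ contains a closed surface homotopic to the fibre with principal curvatures in $[-\frac17,\frac17]$, then $M$ is almost-Fuchsian.*

Seppi also bounds $\Lambda$ in terms of the Bers norm $\|\Psi\|_{\mathcal B}$, the hyperbolic sup norm of the Schwarzian derivative of $\Psi|_{\mathbb D^*}$, with an unspecified leading constant greater than $4$. The correct leading constant is $1$.

**Corollary D.** *If $\|\Psi\|_{\mathcal B}\le1/7$, then Theorem A applies to $\Psi(\partial\mathbb D)$, and $\Lambda(S)=\|\Psi\|_{\mathcal B}+O(\|\Psi\|_{\mathcal B}^2)$.*

I do not claim that $9/5$ is optimal. The remark ending §5 shows that the conclusion $\Lambda<1$ fails for a curve with $K\le3+2\sqrt2$.

### Method

We bound $K$ from below in terms of the surface. If $\Lambda<1$, the two Gauss maps of $S$ have Beltrami coefficients $\pm\mu$, and $\frac12\log K$ is the Teichmüller distance between them. The Gauss equation shows that $\mu$ differs by a cubic error from a harmonic Beltrami coefficient. For harmonic coefficients, the Ahlfors–Weill theorem and the area theorem bound the distance from below. A continuity argument then removes the a priori assumption on the curvature without changing any constant.

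## 2. Background

### 2.1. Minimal surfaces

We use the following known facts. Surfaces are connected, and $\mathrm{CH}$ denotes the convex hull.

**(M1)** Every Jordan curve in $\partial_\infty\mathbb H^3$ bounds a properly embedded stable minimal disc ([An]; see [HLS, Theorem 3.1] for a complete proof). Such discs have $\Lambda\le C_0$ for a universal $C_0$ [RST]. A properly immersed minimal surface lies in the convex hull of its asymptotic boundary.

**(M2)** (Epstein [Ep]; see also [Uh], [BS].) A complete immersed surface $S\subset\mathbb H^3$ with principal curvatures in a compact subinterval of $(-1,1)$ is a properly embedded disc bounded by a quasicircle $\Gamma$. Its normal exponential map $S\times\mathbb R\to\mathbb H^3$ is a diffeomorphism. The Gauss maps $G_\pm$, which send a point to the two ends of its normal geodesic, are diffeomorphisms onto the components $\Omega_\pm$ of $\widehat{\mathbb C}\setminus\Gamma$. They extend continuously by the identity on $\Gamma$. If $I$ is the induced metric and $B$ the shape operator, then $G_\pm$ pulls back the conformal structure of the sphere to that of $I((1\mp B)\cdot,(1\mp B)\cdot)$.

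Let $S$ be a complete minimal surface with $\Lambda<\infty$. Its curvature is $-1-\lambda^2$. Define the function $w$ by requiring that $wI$ be the complete hyperbolic metric in the conformal class. The Ahlfors–Schwarz–Yau lemma gives
$$1\le w\le1+\Lambda^2. \tag{2}$$

If $S$ is a disc, identify it conformally with $\mathbb D$. Throughout, $t=1-|z|^2$ and $\Delta=t^2\partial_z\partial_{\bar z}$ is the Laplacian of the hyperbolic metric $4t^{-2}|dz|^2$. By the Codazzi equation, the second fundamental form is $4\operatorname{Re}(q\,dz^2)$ with $q$ holomorphic. Put
$$m=t^2|q|,\qquad \mu=w\,t^2\bar q .$$
Then $Bv=\mu\bar v$ and $\lambda=|\mu|=wm$. The Gauss equation reads
$$\Delta\log w=2-\frac{2(1+\lambda^2)}{w}. \tag{3}$$

### 2.2. Teichmüller theory

See [Le] for the facts in this subsection. Extend each $\eta$ in the open unit ball of $L^\infty(\mathbb D)$ by zero. Let $f^\eta$ be the quasiconformal map with Beltrami coefficient $\eta$ normalised by
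$$f^\eta(z)=z+\sum_{n\ge1}b_n(\eta)z^{-n}\qquad(z\in\mathbb D^*).$$
Two coefficients are equivalent if their maps agree on $\mathbb D^*$. The Teichmüller distance is
$$d(\eta_1,\eta_2)=\inf\operatorname{artanh}\left\|\frac{\eta_1'-\eta_2'}{1-\overline{\eta_2'}\,\eta_1'}\right\|_\infty,$$
where $\eta_i'$ ranges over the coefficients equivalent to $\eta_i$. If $F_i$ is a quasiconformal self-map of $\mathbb D$ with coefficient $\eta_i$, then $e^{2d}$ is the least dilatation of a self-map of $\mathbb D$ with the boundary values of $F_2\circ F_1^{-1}$. In particular, $d$ is invariant under pull-back by automorphisms of $\mathbb D$.

Put $b=(b_n)_{n\ge1}$ and $\|b\|^2=\sum n|b_n|^2$. The area theorem gives $\|b(\eta)\|<1$. The map $b$ is holomorphic, and its derivative $P$ at $0$ is
$$(P\eta)_n=\frac1\pi\int_{\mathbb D}\eta\,z^{n-1}\,dx\,dy .$$
For $q=\sum q_jz^j$ this gives
$$\big(P(t^2\bar q)\big)_{j+1}=\frac{2\,\bar q_j}{(j+1)(j+2)(j+3)}. \tag{4}$$

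The Bers map $\beta$ sends $\eta$ to the Schwarzian derivative of $f^\eta|_{\mathbb D^*}$. It is holomorphic and bounded by $3/2$ for the norm $\|\phi\|=\sup\frac14(|z|^2-1)^2|\phi|$. Its derivative at $0$ depends only on $P\eta$. Direct expansion gives
$$-\beta(\eta)=\frac{6b_1}{z^4}+\frac{24b_2}{z^5}+\frac{60b_3+12b_1^2}{z^6}+\frac{120b_4+72b_1b_2}{z^7}+\cdots. \tag{5}$$

**Ahlfors–Weill theorem [AW].** *If $q$ is holomorphic on $\mathbb D$ and $\sup t^2|q|<1$, then*
$$\beta(t^2\bar q)=-2\sum_{j\ge0}\bar q_j\,z^{-j-4}. \tag{6}$$

So every $\eta$ with $\|\beta(\eta)\|<1/2$ is equivalent to a coefficient of norm $2\|\beta(\eta)\|$ that depends linearly on $\beta(\eta)$. For $\|\eta\|_\infty,\|\eta'\|_\infty\le s\le1/6$ it follows that
$$d(\eta,\eta')=O\big(\|\beta(\eta)-\beta(\eta')\|\big). \tag{7}$$
In the same range, for $H=b$ or $H=\beta$, Cauchy's estimates give
$$H(\eta)-H(\eta')=dH_0(\eta-\eta')+O\big(s\|\eta-\eta'\|_\infty\big). \tag{8}$$

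**Lemma 1.** *If $S$ is a complete minimal disc with $\Lambda<1$ and boundary $\Gamma$, then $d(\mu,-\mu)=\frac12\log K(\Gamma)$.*

*Proof.* Let $\iota(z)=1/\bar z$. The number $K(\Gamma)$ is the least dilatation of an orientation-reversing quasiconformal homeomorphism $R:\overline\Omega_+\to\overline\Omega_-$ fixing $\Gamma$ pointwise. Indeed, $\Psi$ gives $R=\Psi\circ\iota\circ\Psi^{-1}$. Conversely, a Riemann map $\Psi:\mathbb D^*\to\Omega_+$ extends to $\mathbb D$ by $R\circ\Psi\circ\iota$.

By (M2), $G_\pm:\mathbb D\to\Omega_\pm$ induces the conformal structure $|dz\mp\mu\,d\bar z|^2$. Being quasiconformal, up to orientation, onto Jordan domains, these maps extend to $\overline{\mathbb D}$. By (M2) the extensions agree on $\partial\mathbb D$. Choose conformal or anticonformal maps $\Phi_\pm:\Omega_\pm\to\mathbb D$ so that $F_\pm=\Phi_\pm\circ G_\pm$ preserve orientation. Then $F_\pm$ has coefficient $\mp\mu$. The quasiconformal maps with the boundary values of $F_-\circ F_+^{-1}$ are exactly the maps $\Phi_-\circ R\circ\Phi_+^{-1}$. ∎

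The next lemma combines the area theorem with the Schwarz lemma, a device that goes back to Kühnau and Lehto.

**Lemma 2.** $\ \frac12\|b(\eta_1)-b(\eta_2)\|\le\tanh\big(\frac12d(\eta_1,\eta_2)\big)$.

*Proof.* Assume $\eta_1\ne\eta_2$. Put $\sigma=(\eta_1-\eta_2)/(1-\bar\eta_2\eta_1)$ and $k=\|\sigma\|_\infty$. The holomorphic disc
$$\zeta\mapsto\frac{\eta_2+\zeta\sigma/k}{1+\zeta\bar\eta_2\sigma/k}$$
passes through $\eta_2$ at $0$ and through $\eta_1$ at $k$. Compose it with $b$ and with any linear functional of norm one. This gives a holomorphic self-map of $\mathbb D$; call its values at these two points $x$ and $y$. The Schwarz–Pick lemma gives
$$\sinh(\operatorname{artanh}k)\ge\frac{|x-y|}{\sqrt{(1-|x|^2)(1-|y|^2)}}\ge\frac{|x-y|}{1-|x-y|^2/4}=\sinh\Big(2\operatorname{artanh}\frac{|x-y|}2\Big).$$
Take the supremum over functionals and the infimum over equivalent coefficients. ∎

### 2.3. The operator $\mathcal D$

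Let $\mathcal D=2(2-\Delta)^{-1}$, acting on bounded functions on $\mathbb D$. It is given by a positive kernel that depends only on hyperbolic distance, and $\mathcal D1=1$.

A bounded $C^2$ function $F$ with $(\Delta-2)F\ge0$ is nonpositive. To see this, apply the maximum principle to $F-\epsilon\cosh\operatorname{dist}(0,\cdot)$. Hence, for bounded smooth $F$ and $f$,
$$(\Delta-2)F\ge-2f\quad\Longrightarrow\quad F\le\mathcal Df, \tag{9}$$
and likewise with both inequalities reversed.

From $\Delta t^n=n(n-1)t^n-n^2t^{n+1}$ we get $(\Delta-2)(t^2+t^3)=-9t^4$. Therefore
$$\mathcal D(t^4)=\tfrac29(t^2+t^3). \tag{10}$$

## 3. Two estimates

The first estimate controls the conformal factor. Its first inequality is a sharp form of one due to Wolf [Wo], who has $1/3$ in place of $4/9$.

**Lemma 3.** *On a complete minimal disc with $\Lambda<\infty$,*
$$\tfrac49m^2\le\mathcal D(m^2)\le1-\frac1w,\qquad w-1\le\mathcal D(w^2m^2).$$
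*In particular, $w=1+\mathcal D(m^2)+O(\Lambda^4)$ uniformly for $\Lambda\le1$.*

*Proof.* By Möbius invariance it suffices to prove the first inequality at $0$. The kernel there is radial and $|q|^2$ is subharmonic, so (10) gives
$$\mathcal D(t^4|q|^2)(0)\ge|q(0)|^2\,\mathcal D(t^4)(0)=\tfrac49m(0)^2.$$
By (2) and (3),
$$\Delta w\ge w\,\Delta\log w=2(w-1)-2w^2m^2,$$
$$\Delta\Big(1-\frac1w\Big)\le\frac1w\Delta\log w=\frac2w\Big(1-\frac1w\Big)-2m^2\le2\Big(1-\frac1w\Big)-2m^2 .$$
Now apply (9). The last assertion follows using (2). ∎

The second estimate concerns harmonic Beltrami coefficients only.

**Lemma 4.** *Let $\nu=t^2\bar q$ with $q$ holomorphic and $\|\nu\|_\infty<1$. Put $X=\tanh(\frac12d(\nu,-\nu))$. Then, everywhere on $\mathbb D$,*
$$|\nu|\le3X,\qquad \mathcal D(|\nu|^2)\le\tfrac35(3X)^2 .$$

*Proof.* For $p\in\mathbb D$, write the pull-back of $q\,dz^2$ under $z\mapsto(z+p)/(1+\bar pz)$ as
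$$q\Big(\frac{z+p}{1+\bar pz}\Big)\frac{(1-|p|^2)^2}{(1+\bar pz)^4}=\sum_{j\ge0}q_j(p)z^j. \tag{11}$$
Put $A_j(p)=|q_j(p)|^2$. Any other automorphism taking $0$ to $p$ gives the same $A_j(p)$, so these functions are defined in a Möbius-invariant way. Note that $A_0=|\nu|^2$.

By (5) and (6), $b_1(\nu)$ and $b_2(\nu)$ are linear in $\nu$, while $b_3(\nu)$ and $b_4(\nu)$ are sums of a linear and a quadratic term. The quadratic terms cancel in $\frac12(b(\nu)-b(-\nu))$. Its first four components are therefore exactly
$$\bar q_0/3,\quad\bar q_1/12,\quad\bar q_2/30,\quad\bar q_3/60 .$$
Lemma 2 and the invariance of $d$ give, at every point,
$$Q:=A_0+\frac{A_1}8+\frac{3A_2}{100}+\frac{A_3}{100}\le(3X)^2. \tag{12}$$
This proves the first inequality.

At $p=0$, the derivatives $\partial_p$, $\partial_{\bar p}$ and $\partial_p\partial_{\bar p}$ of the left side of (11) are, respectively,
$$q',\qquad -z^2q'-4zq,\qquad -z^2q''-5zq'-2q.$$
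With the convention $q_{-1}=0$, it follows that at $p=0$
$$\partial_pq_j=(j+1)q_{j+1},\qquad\partial_{\bar p}q_j=-(j+3)q_{j-1},\qquad\partial_p\partial_{\bar p}q_j=-(j^2+4j+2)q_j .$$
Hence, at $0$ and by invariance everywhere,
$$\Delta A_j=(j+1)^2A_{j+1}+(j+3)^2A_{j-1}-2(j^2+4j+2)A_j .$$
In particular,
$$\begin{aligned}(\Delta-2)A_0&=A_1-6A_0,\\(\Delta-2)A_1&=4A_2+16A_0-16A_1,\\(\Delta-2)A_2&=9A_3+25A_1-30A_2 .\end{aligned}$$
Set $T=1262A_0+57A_1+4A_2$. Then $0\le T\le1262\,Q$, and
$$(\Delta-2)T=-6660A_0+450A_1+108A_2+36A_3=3600\,Q-10260A_0 .$$
All these functions are bounded by (12), so (9) gives
$$10260\,\mathcal DA_0=3600\,\mathcal DQ+2T\le6124\,(3X)^2 .$$
Finally, $6124<6156=\frac35\cdot10260$. ∎

## 4. The a priori estimate

It is convenient to control $\lambda$ and $w$ together. Define
$$\mathcal L=\max\Big\{\lambda,\sqrt{\tfrac53(w-1)}\Big\},\qquad L(S)=\sup_S\mathcal L\ \ge\Lambda(S),$$
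and let
$$g(L)=\frac43L-\frac{24}{25}L^3 .$$
The function $g$ is strictly increasing on $[0,3/5]$.

**Proposition 5.** *If $S$ is a complete minimal disc with $L=L(S)\le3/5$, then $\log K(\partial_\infty S)\ge g(L)$.*

*Proof.* Assume $L>0$, and put
$$\ell=L^2\le\tfrac9{25},\qquad W=1+\tfrac35\ell,\qquad c=1+\tfrac49\ell,\qquad\nu=c\,t^2\bar q .$$
Then $w\le W$, $m\le\lambda\le L$ and $|\nu|=cm\le cL<1$.

**Step 1.** We show that at every point
$$\rho:=\Big|\frac{\mu-\nu}{1-\bar\nu\mu}\Big|=\frac{m\,|w-c|}{1-cwm^2}\le\frac{L^3}5. \tag{13}$$

Suppose $w\ge c$. Then $\rho=\lambda(w-c)/(w-c\lambda^2)$, which increases with both $\lambda$ and $w$. So
$$\rho\le\frac{L(W-c)}{W-c\ell}=\frac{\frac7{45}L^3}{1-\frac25\ell-\frac49\ell^2}\le\frac{L^3}5,$$
because the last denominator is at least $0.7984>7/9$.

Suppose $w\le c$. For fixed $m$, the expression $m(c-w)/(1-cwm^2)$ decreases with $w$. Lemma 3 gives $w\ge(1-\frac49m^2)^{-1}$. Writing $m=L\xi$ with $0\le\xi\le1$, we obtain
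$$\rho\le\frac{m\,(c-1-\frac49cm^2)}{1-(c+\frac49)m^2}=L^3\,\frac{\frac49(\xi-c\xi^3)}{1-(c+\frac49)\ell\xi^2}.$$
The denominator is positive, so it suffices to show that
$$E:=\tfrac49c\,\xi^3-\tfrac15\big(c+\tfrac49\big)\ell\,\xi^2-\tfrac49\xi+\tfrac15\ge0 .$$
Since $c=1+\frac49\ell$, the function $E$ is concave in $\ell$. It is enough to check the two endpoints.

- For $\ell=0$, the bound $\xi-\xi^3<\frac25$ gives $E>\frac15-\frac8{45}>0$.
- For $\ell=\frac9{25}$, put $y=\xi-0.6\ge-0.6$. Then
$$225E\ge116\xi^3-26\xi^2-100\xi+45=0.696-5.92y+(182.8+116y)y^2 .$$
This is at least $0.696-5.92y+113y^2$, which is positive because its discriminant is negative.

This proves (13).

**Step 2.** Let $X=\tanh(\frac12d(\nu,-\nu))$. Lemma 4, applied to $cq$, and Lemma 3 give
$$\lambda\le Wm\le\frac{3WX}c,\qquad w-1\le W^2\,\mathcal D(m^2)\le\frac35\Big(\frac{3WX}c\Big)^2 .$$
By the definition of $L$, this means $L\le3WX/c$. Equivalently,
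$$X\ge x:=\frac{cL}{3W}=L\Big(\frac13-u\Big),\qquad\text{where }u=\frac{7\ell}{135\,W}.$$

**Step 3.** Put $\epsilon=L^3/5$, so that $\epsilon<x$. By (13), $d(\pm\mu,\pm\nu)\le\operatorname{artanh}\epsilon$. Lemma 1 and the triangle inequality give
$$\tfrac14\log K\ge\operatorname{artanh}x-\operatorname{artanh}\epsilon\ge x-\epsilon+\tfrac13(x^3-\epsilon^3).$$
By convexity, $x^3\ge L^3(\frac1{27}-\frac u3)$. Hence
$$\tfrac14\log K\ge\frac L3-L^3\Big[\frac7{135}\cdot\frac{1+\ell/9}{W}+\frac15-\frac1{81}+\frac{\ell^3}{375}\Big].$$
Since $1+\ell/9\le W$, the bracket is at most $\frac15+\frac{16}{405}+0.0002<\frac6{25}$. ∎

## 5. Proof of Theorem A

We need a version of the uniqueness argument of [Uh] and [HLS] that also applies to limits of surfaces.

**Lemma 6.** *Let $S$ be a complete minimal disc with $\Lambda<1$ and boundary $\Gamma$.*

1. *$\mathrm{CH}(\Gamma)$ lies within distance $\operatorname{artanh}\Lambda$ of $S$.*
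2. *Let $\Sigma$ be an immersed minimal surface in $\mathrm{CH}(\Gamma)$ that is either proper, or complete with bounded curvature. Then the immersion is an isometry onto $S$.*

*Proof.* By (M2), the signed distance $r$ from $S$ is smooth on $\mathbb H^3$. Its Hessian has eigenvalues $0$ and $\tanh(r\pm\alpha)$, where $\alpha=\operatorname{artanh}\lambda$ is evaluated at the foot point. So $\{|r|\le\operatorname{artanh}\Lambda\}$ is convex, which proves part 1.

The Hessian of $e^r$ has eigenvalues $e^r$ and $e^r\tanh(r\pm\alpha)$. Its trace on any plane is at least the sum of the two smallest eigenvalues. Since $\Sigma$ is minimal,
$$\Delta_\Sigma e^r\ge\frac{e^r\sinh2r}{\cosh(r+\alpha)\cosh(r-\alpha)}. \tag{14}$$
The function $r$ is bounded on $\Sigma$, and there are points $x_i\in\Sigma$ with $r(x_i)\to\sup_\Sigma r$ and $\limsup\Delta_\Sigma e^r(x_i)\le0$. In the complete case this is the Omori–Yau principle. In the proper case, fix $o\in\mathbb H^3$, maximise $e^r-\frac1i\log\cosh\operatorname{dist}(o,\cdot)$, and use $\Delta_\Sigma\log\cosh\operatorname{dist}(o,\cdot)\le2$.

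Now (14) forces $\sup_\Sigma r\le0$. By symmetry, $r=0$ on $\Sigma$. So $\Sigma\to S$ is a local isometry from a complete surface to a simply connected one, and hence an isometry. ∎

**Limits.** Let $S_j$ be properly embedded minimal discs with uniformly bounded $\Lambda$ and with base points in a fixed compact set. Suppose $\partial_\infty S_j\to\Gamma$ in the Hausdorff sense. By the standard compactness theorem for minimal immersions with bounded second fundamental form, a subsequence converges smoothly, in the pointed sense, to a complete minimal immersion $\Sigma$. Its image lies in $\mathrm{CH}(\Gamma)$.

The functions $w_j$ are bounded by (2) and satisfy $\Delta_{S_j}\log w_j=2(w_j-1-\lambda_j^2)$. By elliptic estimates they subconverge smoothly to some $w_\infty\ge1$. The metric $w_\infty I$ is complete and hyperbolic, so $w_\infty$ is the function $w$ of $\Sigma$. Thus $\mathcal L$ also converges locally uniformly.

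**The continuity argument.** Call a quasicircle *good* if it bounds a complete minimal disc with $L\le0.59$. We have
$$\log\tfrac95=0.5877\ldots<0.589<0.5895\ldots=g(0.59).$$
Let $K_1$ be the infimum of $K(\Gamma)$ over the quasicircles that are not good. We claim that $\log K_1\ge0.589$.

Suppose not. Choose quasicircles $\Gamma_j$ that are not good, with $K(\Gamma_j)\to K_1$ and $\log K(\Gamma_j)<0.589$. Let $S_j$ be a stable disc spanning $\Gamma_j$, given by (M1). If $L(S_j)\le3/5$, then Proposition 5 would give $L(S_j)<0.59$, and $\Gamma_j$ would be good. So $\mathcal L>3/5$ at some point of $S_j$. Move that point to a fixed point $o$ by an isometry.

Since $o\in\mathrm{CH}(\Gamma_j)$, the spherical diameters of the $\Gamma_j$ are bounded below. Hence each $\Gamma_j$ contains three uniformly separated points. As in [Se], precompose extremal maps $\Psi_j$ for $\Gamma_j$ with automorphisms of $\mathbb D$ so that $1,i,-1$ are sent to these points. A subsequence converges uniformly to a $K_1$-quasiconformal map $\Psi$ that is conformal on $\mathbb D^*$. Put $\Gamma=\Psi(\partial\mathbb D)$. A pointed limit $\Sigma$ of the $S_j$ is complete, has bounded curvature, lies in $\mathrm{CH}(\Gamma)$, and has $\mathcal L\ge3/5$ at its base point.

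Next we show that $\Gamma$ is good. This is clear if $\Psi$ is conformal. Otherwise, multiply the Beltrami coefficient of $\Psi$ by $s<1$ and let $s\uparrow1$. This gives quasicircles $\Gamma'_s\to\Gamma$ with $K(\Gamma'_s)<K_1$. They are good, so they bound discs $S'_s$ with $L\le0.59$. These discs meet a fixed compact set by Lemma 6(1). A pointed limit $S'$ is complete, lies in $\mathrm{CH}(\Gamma)$, and has $L(S')\le0.59$. By (M2), it is a disc bounded by a Jordan curve. That curve is contained in $\Gamma$, and so equals $\Gamma$.

Lemma 6(2) now gives $\Sigma=S'$, which contradicts $3/5>0.59$. The claim follows.

**Conclusion.** Let $\tau=\log K(\Gamma)\le\log\frac95$. Then $\Gamma$ is good. Its disc $S$ is the only connected properly immersed minimal surface spanning $\Gamma$, by (M1) and Lemma 6. Proposition 5 gives $g(L)\le\tau$ for $L=L(S)$.

Since $\tau^2<0.346<\frac{25}{72}$, we have $\tau\le g(\tau)$, and so $L\le\tau$. Rearranging $g(L)\le\tau$ then gives
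$$\Lambda\le L\le\tfrac34\tau+\tfrac{18}{25}L^3\le\tfrac34\tau+\tfrac{18}{25}\tau^3\le\tau .\qquad∎$$

**Remark.** In the hyperboloid model, the helicoid
$$(\sinh u\cos v,\ \sinh u\sin v,\ \cosh u\sinh v,\ \cosh u\cosh v)$$
is a properly embedded minimal disc with $\lambda=1/\cosh2u$, so $\Lambda=1$. Its boundary is the spiral $\{\pm e^{(1+i)v}\}\cup\{0,\infty\}$. This curve is fixed by the reflection $e^{x+iy}\mapsto e^{x+i(2x-y)}$, whose dilatation is $3+2\sqrt2$. So the supremum of the $K_0$ for which $K\le K_0$ forces $\Lambda<1$ lies between $9/5$ and $3+2\sqrt2$.

## 6. Proof of Theorem B

Let $\tau=\log K$ and $\kappa=\tanh(\tau/4)=\tau/4-\tau^3/192+O(\tau^5)$. The expansion to be proved is equivalent to
$$\Lambda^*(K)=3\kappa+\tfrac{27}5\kappa^3+o(\kappa^3). \tag{15}$$
For functions of $t$ alone we use $\frac1\pi\int_{\mathbb D}f(t)\,dx\,dy=\int_0^1f(t)\,dt$. By (10),
$$\mathcal D(t^4)(0)=\frac49,\qquad\frac1\pi\int_{\mathbb D}t^2\,\mathcal D(t^4)\,dx\,dy=\frac29\Big(\frac15+\frac16\Big)=\frac{11}{135}. \tag{16}$$

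### Discs with prescribed $q$

The following construction is standard; compare [Uh], [BS]. Let $q$ be holomorphic with $m=t^2|q|\le a\le1/3$. For bounded $v=\log w$, equation (3) is equivalent to
$$v=\mathcal D\big(v-1+e^{-v}+m^2e^v\big).$$
The right side is monotone in $v\ge0$ and preserves the range $0\le v\le\log(1+2a^2)$. Iterating from $v=0$ gives a bounded smooth solution that has all the symmetries of $m$. By the fundamental theorem of surfaces, $(w,q)$ are the data of a complete minimal disc.

### The lower bound

Take $q\equiv a$, a small positive constant. Then $\mu=awt^2$ is radial. Put $k=\frac1\pi\int_{\mathbb D}\mu\,dx\,dy$. By Lemma 3 and (16),
$$k=\frac a3+\frac{11}{135}a^3+O(a^5),\qquad\lambda(0)=a+\frac49a^3+O(a^5)=3k+\frac{27}5k^3+O(k^5). \tag{17}$$
We claim that
$$d(\mu,-\mu)\le2\operatorname{artanh}k+O(k^4). \tag{18}$$

Let $\nu=3kt^2$. Then $P\mu=P\nu=(k,0,0,\dots)$ and $\mu-\nu=O(k^3)$. By (8) and (6),
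$$\beta(\pm\mu)=\mp6kz^{-4}+O(k^4)$$
in the Bers norm. For small real $k$ of either sign, define
$$F_k(z)=\begin{cases}z+kz^{-1}-\frac15k^2z^{-3}+\frac2{35}k^3z^{-5},&|z|\ge1,\\[2pt] z+k\bar z-\frac15k^2\bar z^3+\frac2{35}k^3\bar z^5+\frac27k^3z^3(1-|z|^2),&|z|\le1.\end{cases}$$
This map is continuous and differs from the identity by a map with Lipschitz constant $O(k)$. So it is quasiconformal. Let $\eta_k$ be its Beltrami coefficient.

On $\mathbb D^*$, $F_k$ is the third-order Taylor polynomial in $k$ of $\gamma\cot(\gamma/z)$, where $\gamma^2=-3k$. The Schwarzian derivative of the latter function is $-6kz^{-4}$. Hence $\beta(\eta_{\pm k})=\beta(\pm\mu)+O(k^4)$, and (7) gives
$$d(\eta_{\pm k},\pm\mu)=O(k^4).$$

On $\mathbb D$ we have $\partial_zF_k=1+O(k^3)$, so
$$\eta_k=k-\tfrac35k^2\bar z^2+\tfrac27k^3(\bar z^4-z^4)+O(k^4).$$
Therefore
$$\eta_k-\eta_{-k}=2k+\tfrac47k^3(\bar z^4-z^4)+O(k^4),$$
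$$1-\overline{\eta_{-k}}\,\eta_k=1+k^2+\tfrac35k^3(z^2-\bar z^2)+O(k^4).$$
Both cubic terms are purely imaginary. So the quotient has modulus $2k/(1+k^2)+O(k^4)$, uniformly on $\mathbb D$. This proves (18).

Given $K$ close to $1$, choose $a$ with $\frac a3+\frac{11}{135}a^3=\kappa-C_1\kappa^4$, where $C_1$ is a large fixed constant. By (17), (18) and Lemma 1, the boundary of the corresponding disc has $K(\Gamma)\le K$. Then (17) gives
$$\Lambda^*(K)\ge3\kappa+\tfrac{27}5\kappa^3-O(\kappa^4).$$

### The upper bound

Let $K$ tend to $1$ along any sequence. For each $K$, choose a minimal disc with $K(\partial_\infty S)\le K$, and a point of it where $\lambda\ge\Lambda^*(K)-\kappa^4$. Centre the conformal coordinate at this point, and rotate it so that $a=q(0)>0$. Theorem A, the lower bound and (2) give
$$\Lambda=O(\kappa),\qquad a=3\kappa+O(\kappa^3).$$
Put $\mu_0=t^2\bar q$, so that $\mu-\mu_0=O(\kappa^3)$. Lemmas 1 and 2 give
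$$\tfrac12\|b(\mu)-b(-\mu)\|\le\kappa. \tag{19}$$

By (8) and (19), $\|P\mu_0\|\le\kappa+O(\kappa^2)$. The first component of $P\mu_0$ is already $a/3=\kappa+O(\kappa^3)$. By (4), it follows that $q_j/a\to0$ for each $j\ge1$. Since $t^2|q|/a$ is uniformly bounded, $q/a\to1$ locally uniformly.

By Lemma 3 and dominated convergence, $(w-1)/a^2\to\mathcal D(t^4)$ pointwise and boundedly. So (16) gives
$$(P\mu)_1=\frac a3+\frac{11}{135}a^3+o(a^3),\qquad\lambda(0)=a+\frac49a^3+o(a^3).$$

By (5) and (6), $b_1(\pm\mu_0)=\pm(P\mu_0)_1$ exactly. Applying (8) to the pair $\pm\mu,\pm\mu_0$ gives $b_1(\pm\mu)=\pm(P\mu)_1+O(\kappa^4)$. Then (19) yields $|(P\mu)_1|\le\kappa+O(\kappa^4)$. Therefore
$$\lambda(0)\le3\kappa+\Big(\frac49-\frac{11}{45}\Big)a^3+o(a^3)=3\kappa+\frac{27}5\kappa^3+o(\kappa^3).$$
This proves (15). The last assertion of Theorem B follows because the coefficient $11/160$ is positive. ∎

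## 7. Proofs of the corollaries

**Proof of Corollary C.**

*Part 1.* The Teichmüller map between the conformal boundaries lifts to a quasiconformal reflection in the limit set $\Gamma$. So $K(\Gamma)\le e^{2\delta}$. The disc given by Theorem A is unique, and hence invariant under the group. Its quotient is a closed minimal surface homotopic to the fibre, and it satisfies the stated bound.

*Part 2.* Fix $r<1$. By residual finiteness, there is a torsion-free cocompact Fuchsian group $G$ such that $\{|z|<r\}$ embeds in $\mathbb D/G$. Let $\eta$ be the $G$-invariant Beltrami differential that equals $1$ on this disc and vanishes off its translates. Then $\|\eta\|_\infty=1$ and $|(P\eta)_1|\ge2r^2-1$.

Let $t^2\bar q$ be the harmonic differential with $d\beta_0(t^2\bar q)=d\beta_0(\eta)$. It is bounded and $G$-invariant. By (4) and (5), $|q(0)|\ge3(2r^2-1)$.

For small $s>0$, the minimal disc built from $sq$ in §6 is $G$-equivariant. By (M2), it defines an almost-Fuchsian manifold whose conformal boundaries are represented by $\pm\mu$, where $\mu=s\,t^2\bar q+O(s^3)$. By (8), $\beta(\pm\mu)=\beta(\pm s\eta)+O(s^2)$. The Ahlfors–Weill representative of a $G$-invariant coefficient is $G$-invariant, so (7) also holds in the Teichmüller space of $\mathbb D/G$. Hence
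$$\delta\le2s+O(s^2),\qquad\Lambda\ge3s(2r^2-1).$$
Let $s\to0$, and then $r\to1$.

*Part 3.* Apply (M2) to the lift of the surface. The eigenvalues of $(1+B)(1-B)^{-1}$ lie in $[\frac34,\frac43]$. So the reflection $G_-\circ G_+^{-1}$ has dilatation at most $16/9<9/5$. Conclude as in part 1. ∎

**Proof of Corollary D.** The Ahlfors–Weill theorem gives
$$K\le\frac{1+2\|\Psi\|_{\mathcal B}}{1-2\|\Psi\|_{\mathcal B}}\le\frac95 .$$
So Theorem A applies, and $\Lambda=O(\|\Psi\|_{\mathcal B})$. For the asymptotic statement we may assume that $\Lambda$ is small.

Choose the normal so that $\Psi(\mathbb D^*)=\Omega_-$, and fix $p\in S$. After precomposing $\Psi$ with an automorphism of $\mathbb D$, assume $\Psi(\infty)=G_-(p)$. Choose the orientation and the conformal coordinate of $S$, centred at $p$, so that $F=\iota\circ\Psi^{-1}\circ G_-$ preserves orientation and fixes $0$ and $1$. Its Beltrami coefficient is $\mu$.

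By reflection, $F$ extends to a quasiconformal map of the sphere fixing $0,1,\infty$. For maps so normalised, $F_z\in L^2(\mathbb D)$ depends holomorphically on the coefficient. It is uniformly bounded for coefficients of norm at most $1/2$, since the area of $F(\mathbb D)$ is then bounded. The Schwarz lemma gives $\|F_z-1\|_{L^2(\mathbb D)}=O(\Lambda)$.

The map $G_+\circ F^{-1}$ is a quasiconformal extension of $\Psi|_{\mathbb D^*}$. Its coefficient $\eta$ satisfies
$$\eta\circ F=\frac{-2\mu}{1+|\mu|^2}\,\frac{F_z}{\overline{F_z}} .$$
Changing variables, and using (2) and (4), we get
$$(P\eta)_1=-\frac2\pi\int_{\mathbb D}\mu\,\frac{1-|\mu|^2}{1+|\mu|^2}\,F_z^2\,dx\,dy=-\frac23\,\overline{q(0)}+O(\Lambda^2).$$
By (5) and (8), the pointwise hyperbolic norm of the Schwarzian of $\Psi$ at $\Psi^{-1}(G_-(p))$ is
$$\tfrac32|b_1(\eta)|=\lambda(p)+O(\Lambda^2).$$
The error is uniform in $p$, and $G_-$ maps onto $\Omega_-$. Taking the supremum over $p$ finishes the proof. ∎
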